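\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{lem}[lemma]{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\BB{{\mathbb B}} \def\CC{{\mathbb C}} \def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}} \def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}} \def\cE{{\mathcal E}} \def\cF{{\mathcal F}}
\def\cL{{\mathcal L}} \def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}} \def\s{\sigma} \def\G{\Gamma}
\def\Gr{\operatorname{\sf Gr}} \def\QGr{\operatorname{\sf QGr}}
\def\qgr{\operatorname{\sf qgr}} \def\Fdim{\operatorname{\sf Fdim}}
\def\Qcoh{\operatorname{\sf Qcoh}} \def\coh{\operatorname{\sf coh}}
\def\Hom{\operatorname{Hom}} \def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}} \def\Tor{\operatorname{Tor}}
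\def\uHom{\operatorname{\underline{Hom}}} \def\uExt{\operatorname{\underline{Ext}}}
\def\End{\operatorname{End}} \def\Spec{\operatorname{Spec}}
\def\ch{\operatorname{ch}} \def\td{\operatorname{td}}
\def\GL{\operatorname{GL}} \def\PGL{\operatorname{PGL}}

\begin{document}

\title[Schemes with a regular non-commutative coordinate ring]
{The schemes that have a regular non-commutative homogeneous coordinate ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the algebra with generators $x$ and $y$ of degrees one and two, and relations $x^5=yxy$ and $y^2=xyx$. Smith showed that, over $\CC$, this algebra of global dimension three is a homogeneous coordinate ring for the degree six del Pezzo surface $\BB_3$. We extend his theorem to every field and determine all examples of this kind, in every dimension. Let $A$ be a noetherian connected graded algebra of finite global dimension and $X$ a connected separated scheme of finite type. Then $\Qcoh X$ is equivalent to the category of graded $A$-modules modulo torsion in exactly three cases: $X=\PP^d$ and $A$ is a twist of the polynomial ring; $X=\PP^1\times\PP^1$ and $A$ is a linear cubic regular algebra; $X=\BB_3$ and $A\cong R$. No Gorenstein condition is assumed, and for smooth $X$ it is enough that $A$ be finitely generated. Over an algebraically closed field, no other Fano variety is even derived equivalent to the non-commutative Proj of such an algebra.
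\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field. Equivalences of categories are $k$-linear, and modules are left modules unless we say otherwise.

\subsection{}
Let $A=k\oplus A_1\oplus A_2\oplus\cdots$ be a finitely generated connected graded $k$-algebra. A graded module is {\sf torsion} if it is a sum of finite dimensional submodules. We write
$$
\QGr A:=\frac{\Gr A}{\Fdim A}
$$
for the category of graded modules modulo the torsion ones. If $\QGr A\equiv\Qcoh X$, one thinks of $A$ as a homogeneous coordinate ring for the scheme $X$.

\subsection{}
Let $\BB_3$ be the blow-up of $\PP^2$ at the three coordinate points, and let
$$
R:=\frac{k\langle x,y\rangle}{(x^5-yxy,\;y^2-xyx)},\qquad \deg x=1,\quad\deg y=2 .
$$
The main theorem of Smith's paper \cite{Sm} says that $\QGr R\equiv\Qcoh\BB_3$ when $k=\CC$. What makes this remarkable is that $R$ has finite global dimension.

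Two older families behave in the same way. The first consists of the {\sf twists of the polynomial ring}: give $k[x_0,\ldots,x_d]$ its standard grading and the product $a*b=a\,\tau^{\deg a}(b)$, where $\tau$ is a linear automorphism. The second consists of the algebras
$$
Q_\phi:=\frac{k\langle x,y\rangle}{\big(xv\phi(y)-yv\phi(x)\;\big|\;v=x,y\big)},\qquad \deg x=\deg y=1,
$$
where $\phi\in\GL(kx+ky)$.

\subsection{}
Our main result is that there are no others.

\begin{thm}\label{thm.main1}
Let $A$ be a finitely generated connected graded $k$-algebra of finite global dimension, and let $X$ be a non-empty connected separated $k$-scheme of finite type. Assume either that $X$ is smooth or that $\dim_k\Tor^A_*(k,k)<\infty$. There is an equivalence
$$
\Qcoh X\equiv\QGr A
$$
if and only if one of the following holds:
\begin{enumerate}
\item $X\cong\PP^d$ for some $d\ge0$, and $A$ is a twist of $k[x_0,\ldots,x_d]$;
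\item $X\cong\PP^1\times\PP^1$ and $A\cong Q_\phi$ for some $\phi$;
\item $X\cong\BB_3$ and $A\cong R$.
\end{enumerate}
\end{thm}

The condition on $\Tor$ holds when $A$ is noetherian on either side, and also when $A$ is Artin-Schelter regular \cite{SZ}.

We deduce Theorem \ref{thm.main1} from a statement about the twisted homogeneous coordinate rings $B(X,\cL,\s)$, whose definition is recalled in section \ref{sect.thcr}. The six $(-1)$-curves $C_0,\ldots,C_5$ on $\BB_3$ form a hexagon. Let $\s_0$ be the toric automorphism such that $\s_0^*C_i=C_{i+1}$ for $i\in\ZZ/6$. Consider the following triples.
$$
\begin{array}{llll}
 & X & \cL & \s\\[2pt]
\text{(T1)} & \PP^d & \cO(1) & \text{any element of }\PGL_{d+1}(k)\\
\text{(T2)} & \PP^1\times\PP^1 & \cO(1,0) & (a,b)\mapsto(b,\gamma a),\ \ \gamma\in\PGL_2(k)\\
\text{(T3)} & \BB_3 & \cO(C_0) & \s_0
\end{array}
$$

\begin{thm}\label{thm.main2}
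\leavevmode
\begin{enumerate}
\item For the triples {\rm(T1), (T2), (T3)}, the sheaf $\cL$ is $\s$-ample and $B(X,\cL,\s)$ has finite global dimension. The algebras that arise are, respectively, the twists of the polynomial ring, the $Q_\phi$, and $R$.
\item Let $A$ and $X$ be as in Theorem \ref{thm.main1}. If $\Qcoh X\equiv\QGr A$, then $A\cong B(X,\cL,\s)$ for a triple isomorphic to one of {\rm(T1), (T2), (T3)}.
\end{enumerate}
\end{thm}

\begin{cor}
Let $A$ and $X$ be as in Theorem \ref{thm.main1}, with $\Qcoh X\equiv\QGr A$. Then
\begin{enumerate}
\item $A$ is a noetherian Artin-Schelter regular domain;
\item $X$ is a smooth toric Fano variety, and is a projective space if $\dim X\ne2$;
\item $A$ is generated in degree one unless $A\cong R$.
\end{enumerate}
In particular, if $X$ is projective, $H^0(X,\cO_X)=k$, and $\cL$ is $\s$-ample, then $B(X,\cL,\s)$ has finite global dimension only when it is one of the algebras in Theorem \ref{thm.main1}.
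\end{cor}

For Fano varieties a derived equivalence is enough. When $A$ is left noetherian, $\qgr A$ denotes the category of noetherian objects in $\QGr A$.

\begin{thm}\label{thm.derived}
Suppose $k$ is algebraically closed. Let $X$ be a smooth Fano variety of positive dimension and $A$ a left noetherian connected graded algebra of finite global dimension. If $D^b(\coh X)\equiv D^b(\qgr A)$ as triangulated categories, then $(X,A)$ is one of the pairs in Theorem \ref{thm.main1}.
\end{thm}

\subsection{}
By Serre's theorem, every projective scheme has a homogeneous coordinate ring if infinite global dimension is allowed. Connectedness of $X$ rules out the examples obtained by multiplying all degrees in $A$ by $e$, which give $e$ disjoint copies of $X$. Theorem \ref{thm.derived} fails without the Fano hypothesis: over $\CC$, the polynomial ring with weights $1,1,2$ is derived equivalent, in the above sense, to the second Hirzebruch surface. The one situation Theorem \ref{thm.main1} does not address is that of a non-smooth $X$ together with a non-noetherian $A$ for which $\Tor^A_*(k,k)$ is infinite dimensional.

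\subsection{Earlier work}
The families (1) and (2) are the linear regular algebras of Artin, Tate, and Van den Bergh \cite{ATV} and their higher dimensional analogues; see also \cite{AV} and \cite{Z1}. Example (3) over $\CC$ is due to Smith \cite{Sm}. Our proof that it works over every field uses his realization of $R$ inside the Cox ring, and a change of generators that he credits to Stephenson \cite{St}. The principal new assertion is the ``only if'' part of Theorem \ref{thm.main1}.

The closest general result we know is that of Mori and Ueyama \cite{MU}. They characterize the abelian categories that come from coherent Artin-Schelter regular algebras by the existence of a canonical bimodule and of an ample helix generated by an autoequivalence. They do not determine which schemes satisfy their criterion. The link between regular algebras and helices, which underlies section \ref{sect.fano}, goes back to Bondal and Polishchuk \cite{BP}; see also \cite{MM}. Vial \cite{Vi} showed that, in characteristic zero, a smooth projective $d$-fold with a full exceptional collection of $d+1$ line bundles is $\PP^d$. Loginov and Orlov \cite{LO} classify the Euler matrices of geometric helices of period four on non-commutative threefolds. In those two papers the length of the collection is the least possible. Here it is not bounded in advance, and bounding it is the main task.

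\subsection{The method}
We first show that $A$ is Artin-Schelter regular and that $A=B(X,\cL,\s)$ with $X$ Fano. The degree shift is then a cyclic operator on $K_0(X)$. This forces the eigenvalues of $\s$ on divisor classes to be distinct roots of unity. When $\dim X\ge3$, the Hodge index theorem shows that no non-trivial eigenvalue is a product of two non-trivial eigenvalues. It follows that the index of $X$ is at least half the rank of $K_0(X)$, and Mori's bound on the index leaves almost no room.

\section{The three families are twisted homogeneous coordinate rings}
\label{sect.examples}

\subsection{}\label{sect.thcr}
Let $X$ be a projective scheme, $\cL$ an invertible sheaf, and $\s$ an automorphism. Put
$$
s:=\cL\otimes\s^*(-),\qquad \cL_n:=s^n\cO_X\quad(n\in\ZZ).
$$
The ring $B=B(X,\cL,\s)$ is $\bigoplus_{n\ge0}H^0(X,\cL_n)$, with product $a*b=a\otimes(\s^*)^m b$ for $a\in B_m$. It is a domain if $X$ is integral. One calls $\cL$ {\sf $\s$-ample} if $H^j(X,s^n\cF)=0$ for all coherent $\cF$, all $j>0$, and $n\gg0$. Artin and Van den Bergh \cite[Thms.~1.3, 1.4]{AV} proved that $B$ is then left noetherian, and that there is an equivalence $\QGr B\equiv\Qcoh X$ taking $B(n)$ to $\cL_n$.

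Suppose that
\begin{equation}\label{eq.ample}
\cL_m\text{ is ample and }(\s^*)^m\cL\cong\cL\ \text{ for some }m\ge1 .
\end{equation}
Then $\cL_{n+m}\cong\cL_n\otimes\cL_m$ for all $n$. Since $H^j(X,s^n\cF)=H^j(X,\cL_{-n}^{-1}\otimes\cF)$, Serre vanishing shows that $\cL$ is $\s$-ample. The same applies to $B^{\rm op}\cong B(X,\cL,\s^{-1})$, so $B$ is noetherian. The triples (T1), (T2), (T3) satisfy (\ref{eq.ample}) with $m=1,2,6$.

For (T1), $B$ is by construction a twist of the polynomial ring. Twisting does not change the graded module category \cite{Z1}, so $B$ has global dimension $d+1$. For the other two triples we use the following standard observation. We write $H_M(t)$ for the Hilbert series of $M$.

\begin{lem}\label{lem.gldim3}
Let $A$ be a connected graded domain presented by two generators of degrees $a,b$ and two relations of degrees $c,e$. If
$$
H_A(t)^{-1}=1-t^a-t^b+t^c+t^e-t^\ell,
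$$
then $A$ has global dimension at most three.
\end{lem}
\begin{pf}
The presentation gives an exact sequence
$$
0\to M\to A(-c)\oplus A(-e)\to A(-a)\oplus A(-b)\to A\to k\to0,
$$
so $H_M(t)=t^\ell H_A(t)$. Because $A$ is a domain, a non-zero element of $M_\ell$ generates a copy of $A(-\ell)$. Comparing Hilbert series, this copy is all of $M$.
\end{pf}

\subsection{The quadric}

\begin{prop}\label{prop.quadric}
For {\rm(T2)}, let $V=H^0(\PP^1,\cO(1))$, and let $\phi\in\GL(V)$ be such that $\phi^{-1}$ represents $\gamma^*$. Then $B\cong Q_\phi$, and $B$ has finite global dimension.
\end{prop}
\begin{pf}
We have $B_n=S^{\lceil n/2\rceil}V\otimes S^{\lfloor n/2\rfloor}V$, so $H_B(t)^{-1}=1-2t+2t^3-t^4$. For $v_i\in V$,
$$
v_0*v_1*\phi(v_2)*\phi(v_3)*\phi^2(v_4)*\cdots=(v_0v_2v_4\cdots)\otimes(v_1v_3\cdots).
$$
Thus $V^{\otimes n}\to B_n$ is onto, and its kernel is spanned by the differences obtained by interchanging $v_i$ and $v_{i+2}$. These span the degree $n$ part of the ideal generated by the elements $uv\phi(w)-wv\phi(u)$ with $u,v,w\in V$. Hence $B\cong Q_\phi$, and Lemma \ref{lem.gldim3} applies.
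\end{pf}

\subsection{The surface $\BB_3$}
The rays $v_i$ of the fan of $\BB_3$ satisfy $v_{i-1}+v_{i+1}=v_i$. So $\sum f_iC_i$ is principal exactly when $f_{i-1}+f_{i+1}=f_i$ for all $i\in\ZZ/6$. Let $k[u_0,\ldots,u_5]$ be the Cox ring, and define $\tau$ by $\tau(u_i)=u_{i+1}$. For the triple (T3), $B_n$ has as a basis the monomials $u^e$ such that
$$
\textstyle\sum e_iC_i\sim C_0+C_1+\cdots+C_{n-1},
$$
and $a*b=a\,\tau^m(b)$ for $a\in B_m$.

\begin{prop}\label{prop.R}
Over every field, $x\mapsto u_0$ and $y\mapsto u_3u_4$ define an isomorphism $R\to B(\BB_3,\cO(C_0),\s_0)$, and $R$ has finite global dimension.
\end{prop}
\begin{pf}
Since $C_3+C_4\sim C_0+C_1$, we have $u_3u_4\in B_2$. The relations hold in $B$, because $y*y$ and $x*y*x$ both equal $u_0u_3u_4u_5$, while $y*x*y$ and the fifth power of $x$ both equal $u_0u_1u_2u_3u_4$.

The monomials in $B_n$ that are divisible by $u_0$ span $x*B_{n-1}$. To find the others, let $c_i$ be the number of integers $j$ with $0\le j<n$ and $j\equiv i\bmod6$. Thus $c_0\ge c_1\ge\cdots\ge c_5$. The vectors $e$ of the right class with $e_0=0$ are
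$$
e=(0,\;c_1-c_0-r,\;c_2-r,\;c_3+c_0,\;c_4+c_0+r,\;c_5+r),\qquad r\in\ZZ .
$$
Such a vector is non-negative if and only if $-c_5\le r\le c_1-c_0$. In that case $e_3,e_4\ge c_0$, so $u^e\in y*B_{n-2}$ if $n\ge1$. By induction, $R\to B$ is onto. The number of allowed values of $r$ is $\lfloor n/6\rfloor$ if $n\equiv1\bmod6$, and $\lfloor n/6\rfloor+1$ otherwise. This is the number of solutions of $2i+3j=n$ with $i,j\ge0$. Therefore
\begin{equation}\label{eq.HB}
H_B(t)^{-1}=(1-t)(1-t^2)(1-t^3)=1-t-t^2+t^4+t^5-t^6 .
\end{equation}

To bound $\dim R_n$ we may extend $k$, and so assume that it contains an element $\xi$ with $\xi^2-\xi+1=0$. As in \cite[Prop.~2.1]{Sm}, put $w=y-x^2$ and $z=xw+\xi^2wx$. The defining relations of $R$ become
$$
r_1=w^2+wx^2+x^2w-xwx,\qquad r_2=wxw+wx^3+x^3w .
$$
In the free algebra,
$$
xz-\xi zx+w^2=r_1,\qquad zw-\xi wz=xr_1+r_1x-r_2 .
$$
Hence $zw=\xi wz$, $xw=z-\xi^2wx$, and $xz=\xi zx-w^2$ in $R$. It follows that $R$ is spanned by the monomials $w^iz^jx^l$. By (\ref{eq.HB}), $\dim R_n\le\dim B_n$, so $R\cong B$. Lemma \ref{lem.gldim3} finishes the proof.
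\end{pf}

This proves Theorem \ref{thm.main2}(1), and with it the ``if'' part of Theorem \ref{thm.main1}.

\section{The Gorenstein condition is automatic}
\label{sect.AS}

In this section $A$ is a finitely generated connected graded algebra of finite global dimension $g\ge1$, and $\fm=A_{\ge1}$. We fix the minimal free resolution
$$
0\to P_g\to\cdots\to P_1\to P_0=A\to k\to0 .
$$
Underlined $\Hom$ and $\Ext$ are the graded ones. A graded space is {\sf bounded above} if it vanishes in all large degrees.

Let $\pi:\Gr A\to\QGr A$ be the quotient functor, and put $\cA=\pi A$ and
$$
\G^j(\cF):=\bigoplus_{n\in\ZZ}\Ext^j(\cA,\cF(n)).
$$
The functor $\G^0$ is right adjoint to $\pi$, and the $\G^j$ are its derived functors. The map $M\to\G^0(\pi M)$ has torsion kernel and cokernel. Since $\pi\G^0$ is the identity and $\pi$ is exact, $\G^j(\cF)$ is torsion for $j>0$. Moreover $\G^0$ preserves injectives and $\uHom(k,\G^0(-))=0$, so there is a spectral sequence
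\begin{equation}\label{eq.ss}
E_2^{i,j}=\uExt^i_A(k,\G^j(\cF))\Longrightarrow0 .
\end{equation}
If $\Tor^A_*(k,k)$ is finite dimensional, then $\G^j(\pi M)=\varinjlim\uExt^j_A(A_{\ge n},M)$; see \cite[\S4.1]{BV}, or \cite[Prop.~7.2]{AZ} when $A$ is noetherian. In particular
\begin{equation}\label{eq.cd}
\dim_k\Tor^A_*(k,k)<\infty\quad\Longrightarrow\quad\G^j=0\ \text{ for }j>g .
\end{equation}

\begin{prop}\label{prop.AS}
Suppose that $\cA$ is a noetherian object, that $\Ext^j(\cA,\cF)$ is finite dimensional for all $j$ and all noetherian $\cF$, and that $\G^j=0$ for $j\gg0$. Then:
\begin{enumerate}
\item $\G^j(\cF)$ is bounded above for all $j>0$ and all noetherian $\cF$;
\item $A$ is left noetherian;
\item $A$ is Artin-Schelter regular; there is an integer $\ell$ such that $P_g=A(-\ell)$ and each $P_i$ is generated in degrees between $i$ and $\ell-g+i$;
\item if $g\ge2$, then $\G^0(\cA)=A$, $\G^j(\cA)=0$ for $j\ne0,g-1$, and $\dim\G^{g-1}(\cA)_n=\dim A_{-\ell-n}$.
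\end{enumerate}
\end{prop}
\begin{pf}
We begin with three remarks about graded modules.

(a) If $M$ is bounded above, so is $\uExt^i_A(k,M)$. Indeed $P_i$ is generated in non-negative degrees.

(b) If $M$ is locally finite and $\uExt^g_A(k,M)$ is bounded above, then every $M_{\ge n}$ is finitely generated. Indeed, by minimality, $\uExt^g_A(k,M)$ maps onto $\uHom_A(P_g,M/\fm M)$. So $M/\fm M$ is bounded above, and the claim follows because $A$ is finitely generated.

(c) A left or right module containing a shift of $k$ has projective dimension $g$. Indeed $\Tor_g^A$ is left exact and $\Tor^A_g(k,k)\ne0$. In particular $A$ has no torsion.

(1) We use descending induction on $j\ge0$. Suppose $\G^{j'}(\cF)$ is bounded above for all $j'>j$. No non-zero differential leaves the position $(g,j)$ in (\ref{eq.ss}). The finitely many differentials that arrive there come from terms that are bounded above, by (a). So $E_2^{g,j}$ is bounded above. By (b), $\G^j(\cF)_{\ge0}$ is finitely generated. If $j>0$ it is also torsion, hence finite dimensional. This proves (1). The case $j=0$ shows that $\G^0(\cF)_{\ge0}$ is finitely generated.

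(2) A graded left ideal $I$ embeds in the finitely generated module $\G^0(\pi I)_{\ge0}$ with torsion cokernel. So $I$ has finite codimension in that module, and is finitely generated.

(3) Taking $I=A$ shows that $\G^0(\cA)/A$ is bounded above. By (1), (a), and (\ref{eq.ss}), each $\uExt^i_A(k,\G^0(\cA))$ is bounded above. Hence so is $\uExt^i_A(k,A)$. The $P_i$ have finite rank by (2), so $\uExt^i_A(k,A)$ is finite dimensional.

The remaining step is well known (compare \cite{Z2}). Let $P_i^\vee=\uHom_A(P_i,A)$, and let $a$ be the least integer with $\uExt^a_A(k,A)\ne0$. The cokernel of $P^\vee_{a-1}\to P_a^\vee$ has projective dimension at most $a$ and contains a shift of $k$. So $a=g$ by (c). Thus $P_\bullet^\vee$ is a minimal resolution of the finite dimensional right module $W=\uExt^g_A(k,A)$. Put
\begin{equation}\label{eq.p}
p(t):=H_A(t)^{-1}=\sum_i(-1)^iH_{P_i/\fm P_i}(t)\in\ZZ[t].
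\end{equation}
Then $H_W(t)=(-1)^gp(t^{-1})/p(t)$. The absolute value of this tends to $1$ as $t\to1$, so $W\cong k(\ell)$ for some $\ell$. The degree bounds follow from the minimality of $P_\bullet$ and $P_\bullet^\vee$.

(4) This is the usual computation \cite[Thm.~8.1]{AZ}. By (3), the functor $\uExt^i_A(-,A)$ vanishes on finite dimensional modules for $i\ne g$, and is exact on them for $i=g$. Apply this to $A/A_{\ge n}$ and pass to the limit.
\end{pf}

Suppose the proposition applies and $g\ge2$. Every object of $\qgr A$ has a finite resolution by finite sums of the $\cA(n)$. The complex $\pi P_\bullet$ is exact, its end terms are $\cA(-\ell)$ and $\cA$, and its other terms involve only the $\cA(-i)$ with $0<i<\ell$. Therefore
\begin{equation}\label{eq.gen}
\text{any $\ell$ consecutive objects $\cA(n)$ generate $D^b(\qgr A)$ as a triangulated category.}
\end{equation}

\section{$A$ is a twisted homogeneous coordinate ring of a Fano variety}
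\label{sect.fano}

Let $A$ and $X$ be as in Theorem \ref{thm.main1}, and identify $\QGr A$ with $\Qcoh X$ by means of an equivalence. Since $X$ is non-empty, $A\ne k$ and $g\ge1$.

\begin{lem}\label{lem.proper}
The scheme $X$ is proper, and the hypotheses of Proposition \ref{prop.AS} hold.
\end{lem}
\begin{pf}
The noetherian objects are the coherent sheaves. Write $\cA$ as the directed union of its coherent subsheaves $\cF_\alpha$, and let $I_\alpha$ be the kernel of $A\to\G^0(\cA/\cF_\alpha)$. Then $\pi I_\alpha=\cF_\alpha$. The module $A/\bigcup I_\alpha$ is cyclic and torsion, hence finite dimensional. So $\bigcup I_\alpha$ is finitely generated and equals some $I_\alpha$. Thus $\cA$ is coherent.

Let $\cF$ be coherent and $f\in\End\cF$. Choose a finitely generated $M\subset\G^0(\cF)$ with $\pi M=\cF$. The module $(M+fM)/M$ is finitely generated and torsion, so $f$ preserves $M_{\ge n}$ for some $n$. The degree zero endomorphisms of $M_{\ge n}$ form a finite dimensional algebra, so $f$ is algebraic over $k$. Taking $\cF=\cO_C$, we see that no closed integral curve $C\subset X$ is affine.

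By Nagata's theorem, $X$ is a dense open subscheme of a proper scheme $\bar X$. If $\bar X\ne X$, there is an integral curve in $\bar X$ that meets both $X$ and its complement. Its intersection with $X$ is not proper, so is affine, which is a contradiction. Hence $X$ is proper, and $\Ext$ groups between coherent sheaves are finite dimensional.

Finally, if $X$ is smooth then $\G^j=0$ for $j>2\dim X$. In the other case use (\ref{eq.cd}).
\end{pf}

We will use the Gabriel-Rosenberg theorem in the following form: every equivalence $\Qcoh X\equiv\Qcoh Y$ between noetherian schemes is induced by an isomorphism of schemes followed by tensoring with an invertible sheaf (see \cite{Br}).

If $g=1$, then $A=k[x]$ with $\deg x=\ell$, and $\QGr A$ is the product of $\ell$ copies of the category of vector spaces. As $X$ is connected, $\ell=1$ and $X=\Spec k$. This is (T1) with $d=0$. {\it From now on $g\ge2$.}

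The next lemma identifies the Serre functor (compare \cite{BP}, \cite{MM}). We state it so that it can be used again in section \ref{sect.derived}.

\begin{lem}\label{lem.serre}
Let $A$ satisfy the hypotheses of Proposition \ref{prop.AS}, with $g\ge2$. Let $X$ be a connected regular proper $k$-scheme of dimension $d$ with dualizing sheaf $\omega$, and suppose $D^b(\qgr A)$ is identified with $D^b(\coh X)$. Then
$$
\cA(n-\ell)[g-1]\cong\cA(n)\otimes\omega[d]\qquad\text{for all }n\in\ZZ .
$$
\end{lem}
\begin{pf}
By Serre duality,
$$
\RHom(\cA(n-i),\cA(n)\otimes\omega[d])\cong\RHom(\cA,\cA(-i))^* .
$$
By Proposition \ref{prop.AS}(4) this is zero for $0<i<\ell$ and is $k[g-1]$ for $i=\ell$. The same is true of $\RHom(\cA(n-i),\cA(n-\ell)[g-1])$. So there is a non-zero map $\cA(n-\ell)[g-1]\to\cA(n)\otimes\omega[d]$, and it induces an isomorphism on $\RHom(\cA(n-i),-)$ for $1\le i\le\ell$. Its cone is zero by (\ref{eq.gen}).
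\end{pf}

\begin{prop}\label{prop.fano}
The scheme $X$ is a smooth, geometrically connected Fano variety of dimension $d=g-1$. The equivalence can be chosen so that $\cA=\cO_X$ and the degree shift is $s=\cL\otimes\s^*(-)$, for some $\cL$ and $\s$. Then
$$
A\cong B(X,\cL,\s),\qquad\cL_\ell\cong\omega^{-1},\qquad(\s^*)^\ell\cL_n\cong\cL_n\ \text{ for all }n .
$$
All of this remains true after extending scalars to $\bar k$.
\end{prop}
\begin{pf}
The degree shift is an autoequivalence of $\Qcoh X$, so it has the form $\cL\otimes\s^*(-)$.

Let $x\in X$ be a closed point. By Proposition \ref{prop.AS}(1), there is an $n_0$ such that $\Ext^1(\cA(-n),k(x))=0$ for $n\ge n_0$. For these $n$, the stalk $\cA(-n)_x$ is free. Write $k(x)=\pi M$, where $M$ is finitely generated and $M=M_{\ge n_0}$. The minimal resolution of $M$ is finite and involves only the $A(-n)$ with $n\ge n_0$. It therefore gives a finite free resolution of $k(x)$ over $\cO_{X,x}$. So $X$ is regular.

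Lemma \ref{lem.serre} now gives $g-1=d$ and $\cA(n-\ell)\cong\cA(n)\otimes\omega$. The sheaf $\cA\otimes\omega^n\cong\cA(-n\ell)$ is free at $x$ for large $n$, so $\cA$ is locally free. All the $\cA(n)$ have the same rank, and $\cO_X$ has a finite resolution by sums of them. So that rank is one.

Compose the equivalence with $\cA^{-1}\otimes-$, and adjust $\cL$ accordingly. Then $\cA(n)=\cL_n$, and $A=\G^0(\cA)=B(X,\cL,\s)$. We have $\cL_\ell\cong\omega^{-1}$ and
$$
\cL_\ell\otimes(\s^*)^\ell\cL_n=\cL_{n+\ell}\cong\cL_\ell\otimes\cL_n ,
$$
so $(\s^*)^\ell\cL_n\cong\cL_n$. For $\cF$ coherent, $j>0$, and $n\gg0$,
$$
H^j(X,\cF\otimes\omega^{-n})=\Ext^j(\cA(-n\ell),\cF)=0 .
$$
Hence $\omega^{-1}$ is ample by Serre's criterion.

The scheme $X_{\bar k}$ is connected because $H^0(X,\cO_X)=A_0=k$. The algebra $A\otimes\bar k$ is the twisted homogeneous coordinate ring of the extended triple, which satisfies (\ref{eq.ample}). So $\QGr(A\otimes\bar k)\equiv\Qcoh X_{\bar k}$. Since $P_\bullet\otimes\bar k$ is a finite resolution by free modules of finite rank, everything above applies to $X_{\bar k}$. In particular $X_{\bar k}$ is regular, so $X$ is smooth.
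\end{pf}

\section{The action of $\s$ on the Chow ring}
\label{sect.chow}

We keep the notation of Proposition \ref{prop.fano}, and assume in this section that $k=\bar k$. We write $K$ for the canonical divisor. The polynomial $p(t)=H_A(t)^{-1}$ has degree $\ell$, by (\ref{eq.p}) and Proposition \ref{prop.AS}(3).

\subsection{The eigenspaces}
By (\ref{eq.gen}), the classes of $\cL_0,\ldots,\cL_{\ell-1}$ generate $K_0(X)$. By Proposition \ref{prop.AS}(4), the matrix of the Euler form on them is unitriangular. So they form a basis, and the Euler form is non-degenerate.

Let $N=\bigoplus_{i=0}^dN^i$ be the Chow ring of $X$ with complex coefficients. The Chern character identifies $K_0(X)\otimes\CC$ with $N$. Hence $N$ has dimension $\ell$, and is generated as a ring by $N^1$. By Riemann-Roch, the pairing $\int ab$ on $N$ is non-degenerate. In particular $N^1$ is the space of divisor classes modulo numerical equivalence.

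The graded automorphism $\s^*$ of $N$ is defined over $\QQ$, preserves $\int$ and the Todd class, and satisfies $(\s^*)^\ell=1$. Write $N_\zeta$ for its $\zeta$-eigenspace, and $a_\zeta$ for the component of $a\in N$ in $N_\zeta$.

Put $D=c_1(\cL)$ and $h=-K/\ell$. Since $\cL_\ell\cong\omega^{-1}$, the ample class $h$ is the average of the $(\s^*)^iD$. Therefore
$$
D=h+\mu-\s^*\mu
$$
for a unique rational class $\mu\in N^1$ with $\mu_1=0$. The action of $s$ on $N$ is
\begin{equation}\label{eq.conj}
s=e^D\s^*=e^\mu\circ(e^h\s^*)\circ e^{-\mu}.
\end{equation}
The operator $s$ has the cyclic vector $1$. Exactness of $\pi P_\bullet$ gives $p(s^{-1})(1)=0$, so $p(t)=\det(1-ts)$.

\begin{lem}\label{lem.strings}
Each non-zero $N_\zeta$ has a basis $v,hv,\ldots,h^{d-2j}v$, for some $j\le d/2$ and some $v\in N^j$. For $\zeta=1$ we may take $v=1$. Moreover
$$
p(t)=\prod_\zeta(1-\zeta t)^{\dim N_\zeta}.
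$$
\end{lem}
\begin{pf}
By (\ref{eq.conj}), $e^h\s^*$ is a cyclic operator with the same characteristic polynomial as $s$. It acts on $N_\zeta$ as $\zeta e^h$. This gives the formula for $p$, and shows that $h$ acts on $N_\zeta$ as a single Jordan block. So $N_\zeta$ has a basis $v,hv,\ldots,h^rv$ with $v$ homogeneous, of degree $j$ say. The space $N_{\bar\zeta}$ is both the complex conjugate and the dual of $N_\zeta$. So the degrees $j,\ldots,j+r$ are symmetric about $d/2$, which means $r=d-2j$.
\end{pf}

Define
$$
S:=\{\zeta\ne1\mid N^1_\zeta\ne0\},\qquad m:=|S|,\qquad q(t):=\prod_{\zeta\in S}(1-\zeta t).
$$
By Lemma \ref{lem.strings}, $X$ has Picard number $m+1$, and $\dim N_\zeta=d-1$ for $\zeta\in S$. Hence
\begin{equation}\label{eq.lower}
\ell\ge d+1+m(d-1).
\end{equation}
The set $S$ is Galois stable, so $q$ is a product of distinct cyclotomic polynomials $\Phi_n$ with $n>1$ and $n\mid\ell$. The operator $q(\s^*)$ kills $N^1_\zeta$ for all $\zeta\in S$. So the {\it integral} divisor class $\Delta:=q(\s^*)D$ equals $q(1)h$, and
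\begin{equation}\label{eq.index}
-K=\frac{\ell}{q(1)}\,\Delta\qquad\text{in }N^1 .
\end{equation}

\subsection{Positivity}

\begin{lem}\label{lem.hodge}
If $\zeta\in S$ and $0\ne v\in N^1_\zeta$, then $v\bar v=-ch^2$ for some real $c>0$.
\end{lem}
\begin{pf}
Note that $d\ge2$, since $S$ is non-empty. The class $v\bar v$ is invariant, so it is a multiple of $h^2$ by Lemma \ref{lem.strings}. Write $v=a+ib$ with $a$ and $b$ real. Since $\zeta\ne1$, we have $\int vh^{d-1}=0$. The Hodge index theorem for divisors, which holds in every characteristic, gives $\int(a^2+b^2)h^{d-2}<0$.
\end{pf}

\begin{lem}\label{lem.poles}
For $\zeta\in S$,
$$
\lim_{t\to1}\frac{(1-t)^{d+1}}{p(t)}=\int h^d,\qquad
\lim_{t\to\bar\zeta}\frac{(1-\zeta t)^{d-1}}{p(t)}=-\int\mu_\zeta\,\overline{\mu_\zeta}\,h^{d-2}>0 .
$$
The first formula also holds when $S$ is empty.
\end{lem}
\begin{pf}
For $n\ge0$ we have $\dim A_n=\chi(\cL_n)$, by Proposition \ref{prop.AS}(4). Riemann-Roch and (\ref{eq.conj}) give
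$$
\dim A_n=\sum_\eta\eta^nf_\eta(n),\qquad
f_\eta(n)=\int\td(X)\,e^{nh}\,(e^\mu)_{\bar\eta}\,(e^{-\mu})_\eta .
$$
The polynomial $f_1$ has leading term $(\int h^d)\,n^d/d!$. For $\zeta\in S$, the class $(e^{-\mu})_\zeta$ is $-\mu_\zeta$ plus terms of higher degree. So $f_\zeta$ has degree at most $d-2$, and the coefficient of $n^{d-2}/(d-2)!$ in it is $-\int\mu_\zeta\overline{\mu_\zeta}h^{d-2}$. The two limits follow from $\sum(\dim A_n)t^n=1/p(t)$. The second limit is non-zero by Lemma \ref{lem.strings}, and so is positive by Lemma \ref{lem.hodge}.
\end{pf}

\begin{lem}\label{lem.sumfree}
Suppose $d\ge3$. If $\alpha,\beta\in S$, then $\alpha\beta\notin S$. If $d=3$, then $\zeta^{m+2}=-1$ for all $\zeta\in S$.
\end{lem}
\begin{pf}
Suppose that $d\ge4$ and that $\alpha$, $\beta$, and $\gamma=\alpha\beta$ lie in $S$. Choose eigenvectors $v_\alpha,v_\beta,v_\gamma\in N^1$, and let $c_\alpha,c_\beta,c_\gamma>0$ be the constants from Lemma \ref{lem.hodge}. By Lemma \ref{lem.strings}, $v_\alpha v_\beta=\lambda hv_\gamma$ for some $\lambda\in\CC$. Multiplying each side by its complex conjugate gives
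$$
c_\alpha c_\beta\,h^4=-|\lambda|^2c_\gamma\,h^4 .
$$
This is impossible, because $h^4\ne0$.

Suppose $d=3$. Then $p(t)=(1-t)^4q(t)^2$ by Lemma \ref{lem.strings}. By Lemma \ref{lem.poles}, for each $\zeta\in S$ the number
$$
(1-\bar\zeta)^4\prod_{\eta\in S\setminus\{\zeta\}}(1-\eta\bar\zeta)^2
$$
is positive. If $|u|=1$, then $(1-u)^2=-u|1-u|^2$. Also $\prod_{\eta\in S}(-\eta)=1$, since this is the leading coefficient of $q$. So the displayed number is a positive multiple of
$$
\bar\zeta^{\,2}\prod_{\eta\in S\setminus\{\zeta\}}(-\eta\bar\zeta)=-\bar\zeta^{\,m+2}.
$$
Therefore $\zeta^{m+2}=-1$. If $\alpha,\beta\in S$, then $(\alpha\beta)^{m+2}=1$, so $\alpha\beta\notin S$.
\end{pf}

\subsection{The possible Hilbert series}

\begin{prop}\label{prop.high}
If $d\ne2$, then $S$ is empty.
\end{prop}
\begin{pf}
This is clear when $d=1$, so assume $d\ge3$.

We first show that $q(1)\le2$. Recall that $\Phi_n(1)=r$ if $n$ is a power of a prime $r$, and $\Phi_n(1)=1$ for all other $n>1$. If $\zeta\in S$ had odd order, then its Galois conjugate $\zeta^2$ would lie in $S$. If $\alpha,\beta\in S$ had orders $2^a<2^b$, then $\alpha\beta$ would be a Galois conjugate of $\beta$, and so would lie in $S$. Lemma \ref{lem.sumfree} excludes both. Hence $q(1)\le2$.

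By Mori's theorem, a smooth Fano $d$-fold over an algebraically closed field of any characteristic contains a rational curve $C$ with $-K\cdot C\le d+1$ (see \cite{Mo} and \cite[Ch.~V.1]{Ko}). Since $\Delta\cdot C$ is a positive integer, (\ref{eq.index}) gives $\ell\le2(d+1)$. With (\ref{eq.lower}) this yields
$$
m(d-1)\le d+1 .
$$
So $m\le1$, unless $d=3$ and $m=2$. In that case Lemma \ref{lem.sumfree} says that $S$ consists of primitive eighth roots of unity, and Galois stability forces $m=4$. Thus $m\le1$ always.

Suppose $m=1$. Then $S=\{-1\}$. Since $N^1$ generates $N$, the only eigenvalues of $\s^*$ are $\pm1$, and $p(t)=(1-t)^{d+1}(1+t)^{d-1}$. We have $\s^*\mu=-\mu$, so Lemma \ref{lem.poles} gives
$$
\int h^d=2^{1-d},\qquad\int\mu^2h^{d-2}=-2^{-1-d}.
$$
Put $D'=\s^*D$. Then $D=h+2\mu$, $D'=h-2\mu$, and $\Delta=D+D'=2h$. Therefore
$$
\int DD'\Delta^{d-2}=2^{d-2}\big(2^{1-d}+4\cdot2^{-1-d}\big)=1 .
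$$
On the other hand, $\s^*$ interchanges $D$ and $D'$, and $d\ge3$. So
$$
\int DD'\Delta^{d-2}=\int DD'(D+D')\Delta^{d-3}=2\int D^2D'\Delta^{d-3}
$$
is even. This contradiction shows that $m=0$.
\end{pf}

\begin{prop}\label{prop.surf}
If $d=2$ and $S$ is non-empty, then one of the following holds:
\begin{enumerate}
\item $\ell=4$, $K^2=8$, and $q=\Phi_2$;
\item $\ell=6$, $K^2=6$, and $q=\Phi_2\Phi_3$.
\end{enumerate}
\end{prop}
\begin{pf}
Here $p(t)=(1-t)^3q(t)$ and $\ell=m+3\ge4$. The del Pezzo surface $X$ has Picard number $\ell-2$, so $K^2=12-\ell$. By Lemma \ref{lem.poles}, $K^2=\ell^2/q(1)$. Now $q$ divides $1+t+\cdots+t^{\ell-1}$ in $\ZZ[t]$, so $q(1)$ divides $\ell$. Hence $\ell$ divides the positive integer $12-\ell$, and $\ell$ is $4$ or $6$. If $\ell=4$, then $q$ has degree one, so $q=\Phi_2$. If $\ell=6$, then $q$ divides $\Phi_2\Phi_3\Phi_6$, has degree three, and satisfies $q(1)=6$. So $q=\Phi_2\Phi_3$.
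\end{pf}

\section{The classification}
\label{sect.class}

We return to an arbitrary field $k$ and prove Theorem \ref{thm.main2}(2). By Proposition \ref{prop.fano}, it remains to identify the triple $(X,\cL,\s)$. We apply section \ref{sect.chow} to $X_{\bar k}$. Propositions \ref{prop.high} and \ref{prop.surf} leave three cases. For the facts used about del Pezzo surfaces, see \cite[Ch.~IV]{Ma}.

\subsection{The case $S=\varnothing$}
Since $N^1$ generates $N$, we have $N=N_1$ and $p(t)=(1-t)^{d+1}$. So $\dim A_1=d+1$, the class $D=h$ is ample, and $\int D^d=1$ by Lemma \ref{lem.poles}. As $\ell=d+1=g$, Proposition \ref{prop.AS}(3) shows that $P_1$ is generated in degree one. The surjection $\pi P_1(1)\to\cA(1)$ then shows that $\cL$ is generated by its $d+1$ sections. The resulting morphism $X\to\PP^d$ is finite of degree one, hence an isomorphism. The triple is (T1).

\subsection{The case $d=2$, $\ell=4$}
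The del Pezzo surface $X_{\bar k}$ has degree eight, and $-K=2\Delta$ by (\ref{eq.index}). So it is $\PP^1\times\PP^1$ and not the blow-up of $\PP^2$. Since $\s^*$ acts non-trivially on $N^1$, it interchanges the rulings. From $D+\s^*D=\Delta=(1,1)$ and $\dim A_1=2$, we see that $D$ is the class of a ruling.

Let $f:X\to\PP^1$ be the $k$-morphism defined by $A_1$. Then $(f,f\s):X\to\PP^1\times\PP^1$ is an isomorphism, because it is one over $\bar k$. In these coordinates $\cL=\cO(1,0)$ and $\s(a,b)=(b,\gamma a)$ for some $\gamma\in\PGL_2(k)$. The triple is (T2).

\subsection{The case $d=2$, $\ell=6$}
The del Pezzo surface $X_{\bar k}$ has degree six. Since $\dim A_1=1$, we have $\cL=\cO(C)$ for an effective divisor $C$ defined over $k$. Since $-K\cdot C=6\int h^2=1$, it is a $(-1)$-curve.

The $(-1)$-curves span $N^1$, and $\s^*$ has order six on $N^1$ because $q=\Phi_2\Phi_3$. A symmetry of a hexagon of order six is a rotation by one step. So the curves $(\s^*)^iC$ are the six $(-1)$-curves in cyclic order, and all of them are defined over $k$. Contracting three disjoint ones gives a form of $\PP^2$ with three non-collinear rational points. Hence $X\cong\BB_3$ over $k$. Every symmetry of the hexagon is induced by a toric automorphism of $\BB_3$, so we may assume that $(\s^*)^iC=C_i$ for all $i$.

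Now $\s\s_0^{-1}$ preserves every $C_i$. It therefore comes from an automorphism of $\PP^2$ that fixes the coordinate points, that is, from an element $u\in T(k)$ of the torus. Let $\theta$ be the automorphism of $T$ given by conjugation by $\s_0$. It acts on the cocharacter lattice as a rotation of order six, so $1-\theta=\theta^{-1}$ is invertible there. Thus $u=v\,\theta(v)^{-1}$ for some $v\in T(k)$, and
$$
\s=u\s_0=v\s_0v^{-1}.
$$
Since $v$ preserves $C_0$, the triple is isomorphic to (T3).

\medskip
This completes the proof of Theorem \ref{thm.main2}. Theorem \ref{thm.main1} and its corollary follow from it, together with section \ref{sect.thcr} and Proposition \ref{prop.AS}. \hfill$\square$

\section{Derived equivalences}
\label{sect.derived}

We now prove Theorem \ref{thm.derived}. Identify $D^b(\qgr A)$ with $D^b(\coh X)$, and put $d=\dim X>0$.

The $\Ext$ groups between noetherian objects are the same in $\qgr A$ as in $\QGr A$, so they are finite dimensional. By (\ref{eq.cd}), Proposition \ref{prop.AS} applies. If $g$ were $1$, then $\qgr A$ would be semisimple and the Serre functor would be the identity, which is impossible as $d>0$. So $g\ge2$.

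Bondal and Orlov \cite[Thm.~3.1]{BO} proved that, for a smooth Fano variety $X$, every autoequivalence of $D^b(\coh X)$ has the form $\cL\otimes\s^*(-)[j]$. Write the degree shift $s$ in this form. If $j\ne0$, then $\Hom(\cA,s^n\cA)=0$ for $n\gg0$, because $\coh X$ has finite homological dimension. But this space is $A_n$, which is non-zero for infinitely many $n$. So $j=0$. Lemma \ref{lem.serre} now gives $g-1=d$ and $\cA(n\ell)\cong\cA\otimes\omega^{-n}$.

Let $\cE=\cA^\vee\otimes^{\bf L}\cA$. By Proposition \ref{prop.AS}(4), the hypercohomology of $\cE\otimes\omega^{-n}$ is concentrated in degree zero for all $n\ge0$. Since $\omega^{-1}$ is ample, $\cE$ is a sheaf. If the derived fibre of $\cA$ at some closed point had cohomology in two different degrees, then the derived fibre of $\cE$ there would have cohomology in a positive degree. That is impossible for a sheaf. So $\cA$ is a shift of a vector bundle. Its rank is one, because the $s^n\cA$ generate $K_0(X)$.

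After changing the equivalence, we may assume that $\cA=\cO_X$. Then $A\cong B(X,\cL,\s)$, and $\cL_{n+\ell}\cong\cL_n\otimes\omega^{-1}$ for all $n$. So (\ref{eq.ample}) holds with $m=\ell$, and $\QGr A\equiv\Qcoh X$. Theorem \ref{thm.main1} now applies. \hfill$\square$

\end{document}
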